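\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{intro-1}{Proposition \ref{prop:presentation} (Presentation)}
\newtheorem*{intro-2}{Theorem \ref{thm:main} (Differentiation)}

\def\R{{\mathbb R}}
\def\m{{\mathfrak m}}
\def\J{\hat J}
\def\id{{\rm id}}
\def\sgn{{\rm sgn}}

\begin{document}

\title{\bf Differentiating simplicial manifolds one vertex at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the differentiation theorem of Cabrera and del Hoyo: on any simplicial manifold, the normalized cochains modulo the differentiating ideal form the Chevalley--Eilenberg algebra of a higher Lie algebroid. First, we present this quotient as the space of all cochains modulo one Leibniz rule for each positive vertex. From this we deduce commutativity and compute the indecomposables, without coordinates. Finally, we prove freeness by substituting odd variables for the vertices in a Taylor polynomial. The proof needs no horn filling, no normal form theorem and no monoidal Dold--Kan adjunction, and it yields the existence of frames as a by-product.
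\end{abstract}

\tableofcontents

\section{Introduction}

Classical Lie theory turns a Lie groupoid into a Lie algebroid, or equivalently into a differential on an exterior algebra. Higher differential geometry enlarges both sides. The global objects are simplicial manifolds, among them the nerves of Lie groupoids. The infinitesimal ones are higher Lie algebroids, described by commutative differential graded algebras which are free as graded algebras over the functions on the base. For a simplicial manifold $G$, the generators ought to be dual to its tangent complex. The differentiation problem asks for a natural differential graded algebra that is free on them.

There are three main approaches at the strict level. \v Severa \cite{Severa} defined a functor of points using the pair groupoid of the odd line, and its representability was established in \cite{LRWZ} for higher Lie groupoids and in \cite{Dorsch} in general. Pridham \cite{Pri17,Pri18,Pri19} introduced a left adjoint to the denormalization of commutative algebras, which Rogers \cite{Rogers} used to differentiate Lie $\infty$-groups. Cabrera and del Hoyo \cite{CdH} divided the normalized cochains $N$ by a differential ideal $\J$ defined by second order vanishing along degenerate simplices. Their main result \cite[Thm.~3.3.5]{CdH} says that $N/\J$ solves the problem. To prove it, they use local horn filling to construct compatible tubular neighborhoods, called frames. They then describe the ideal, the product and the differential on monomials, and sort the monomials by an algorithm on labeled partitions.

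Here we prove their theorem, in the same generality, by a shorter route. The idea is to regard the normalized cochains as a quotient of the space of all cochains. The relations can then be applied to arbitrary pointwise products, and no generators for the ideal are needed. The only geometric inputs are Taylor's formula and the Serre--Swan theorem.

\medskip

{\bf Main contributions.}
Let $C^n=C^\infty(G_n)$, and let $I_j\subset C^n$ be the ideal of the submanifold $s_{j-1}(G_{n-1})$. The first step describes $N/\J$ by relations in which neither normalization nor the differential appears.

\begin{intro-1}
There is a natural isomorphism
$$(N/\J)^n\ \cong\ C^n\Big/\sum_{j=1}^n\big(d_j^*C^{n-1}+I_j^2\big),$$
under which the differential is induced by $d_0^*$.
\end{intro-1}

The $j$-th summand says that taking classes is a derivation with respect to the $j$-th vertex. Two short computations with products of two functions then show that $N/\J$ is graded commutative and that cochains vanishing to second order along $G_0$ become decomposable.

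In the second step we choose a \emph{lift}, which extends linear forms on the tangent complex $A$ to normalized cochains. The choices in different degrees are independent of each other. A lift gives a map from the free algebra to $N/\J$, and we write down its inverse.

\begin{intro-2}
For every simplicial manifold $G$, the differential graded algebra $N/\J$ is commutative and semi-free, and its indecomposables are $\Gamma(A^*)$. It therefore makes $A$ a higher Lie algebroid. Every lift, and in particular every frame, gives a splitting $S(\Gamma A^*)\cong N/\J$.
\end{intro-2}

A lift also produces a frame by a closed formula (Corollary \ref{cor:frames}), which recovers the normal form theorem \cite[Thm.~2.3.4]{CdH}. We do not revisit the van Est theorem or the adjunction theorem of \cite{CdH}.

\medskip

{\bf Recent related work.}
The thesis of Dorsch \cite{Dorsch} reaches the same quotient from \v Severa's side. It proves representability, builds a surjective van Est map, and identifies the kernel with $\J$ \cite[Thms.~4.23 and 5.56]{Dorsch}. It makes use of the frames of \cite{CdH}, and its author describes the computation of the kernel as closely related to the argument there. Our proof borrows a relation from Pridham and a substitution from \v Severa, as explained in Section \ref{subsec:relation}. To our knowledge, the presentation above and the proof based on it are new.

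\medskip

{\bf Organization.}
Section 2 is algebraic, and proves the presentation and the product formulas. Section 3 brings in the tangent complex, proves Theorem \ref{thm:main}, constructs frames, and compares the argument with earlier ones.


\section{Cochains modulo the differentiating ideal}

In this section we prove Proposition \ref{prop:presentation} and use it to compute products in $N/\J$. The proofs only use that the functions on a simplicial manifold form a cosimplicial commutative algebra.

\subsection{Vertices and normalized cochains}

We begin by fixing a notation that keeps track of vertices, and by proving the form of the Dold--Kan decomposition that we need.

Manifolds are Hausdorff, second countable and finite-dimensional. Fix a simplicial manifold $(G_n,d_i,s_j)$, and put $M=G_0$, $C^n=C^\infty(G_n)$ and $R=C^0$. A non-decreasing map $v:\{0,\dots,m\}\to\{0,\dots,n\}$ has a structure map $v^*:G_n\to G_m$, and gives an algebra map
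$$v_*:C^m\to C^n,\qquad v_*f=f\circ v^*=:f(v_0,\dots,v_m).$$
The simplicial identities read $w_*v_*=(wv)_*$. We write $d^i$ and $s^j$ for the pullbacks along $d_i$ and $s_j$. For $f\in C^m$ and $\alpha=\{a_1<\dots<a_m\}\subset\{1,\dots,n\}$ we set
$$f_\alpha=f(0,a_1,\dots,a_m)\in C^n.$$
The case $\alpha=\emptyset$ makes $C^n$ an $R$-algebra, and $v_*$ is $R$-linear when $v_0=0$.

For $1\leq j\leq n$, the map $s^{j-1}:C^n\to C^{n-1}$ merges the vertices $j-1$ and $j$. Let $I_j$ be its kernel. Since $v_*$ factors through $s^{i-1}$ when $v_{i-1}=v_i$, it kills $I_i$ in that case. By applying $s^{j-1}$ we obtain two rules:
\begin{align}
v_*(I_i)&\subset I_j &&\text{if } v_{i-1},v_i\in\{j-1,j\},\label{eq:rule1}\\
v_*f-w_*f&\in I_j &&\text{if $v$ and $w$ agree after merging $j-1$ and $j$.}\label{eq:rule2}
\end{align}
The algebra $C^n$ has two idempotent endomorphisms with kernel $I_j$. One is $p_j=d^js^{j-1}$, which moves the vertex $j$ to $j-1$. The other is $q_j=d^{j-1}s^{j-1}$, which moves $j-1$ to $j$.

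\begin{definition}
A cochain is {\bf normalized} if it lies in every $I_j$. It {\bf omits the vertex} $j\geq1$ if it lies in the subalgebra $d^jC^{n-1}=p_jC^n$, as $v_*f$ does when $j$ is not a value of $v$. We write
$$N^n=\bigcap_{j=1}^nI_j,\qquad D^n=\sum_{j=1}^nd^jC^{n-1},$$
so that $N^0=R$ and $D^0=0$.
\end{definition}

These definitions and rules apply to any cosimplicial abelian group $Y$, for which we write $N^n(Y)$ and $D^n(Y)$. The next lemma is classical.

\begin{lemma}[Dold--Kan]\label{lem:DK}
The maps $f\mapsto f_\alpha$ add up to an isomorphism
$$\bigoplus_{\alpha\subset\{1,\dots,n\}}N^{|\alpha|}(Y)\ \cong\ Y^n.$$
In particular $Y^n=N^n(Y)\oplus D^n(Y)$, and $N^n$ preserves surjections.
\end{lemma}

\begin{proof}
Let $Y^n_k=I_1\cap\dots\cap I_k\subset Y^n$, with $Y^n_0=Y^n$. We show by induction on $n-k$ that the summands with $\alpha\supset\{1,\dots,k\}$ map isomorphically onto $Y^n_k$. This is clear for $k=n$. For $1\leq k\leq n$, rule \eqref{eq:rule1} shows that $s^{k-1}$ and its section $d^k$ restrict to maps between $Y^n_{k-1}$ and $Y^{n-1}_{k-1}$. Hence
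$$Y^n_{k-1}=Y^n_k\oplus d^kY^{n-1}_{k-1},$$
and by induction the two terms account for the $\alpha\supset\{1,\dots,k-1\}$ with $k\in\alpha$ and with $k\notin\alpha$. Finally, $D^n(Y)$ corresponds to the summands with $\alpha\neq\{1,\dots,n\}$, so $N^n(Y)\cong Y^n/D^n(Y)$.
\end{proof}

\subsection{A presentation of the quotient}

Here we recall the differentiating ideal from \cite{CdH}, and express the quotient in terms of all cochains.

The normalized cochains $N=\bigoplus_nN^n$ form a differential graded algebra under the usual operations
$$f\cup g=f(0,\dots,k)\,g(k,\dots,k+m),\qquad \delta=\sum_i(-1)^id^i,$$
where $f\in N^k$ and $g\in N^m$. Juxtaposition of cochains, and powers of ideals of $C^n$, always refer to the pointwise product.

\begin{definition}
Let $J^n=\sum_{j=1}^n(N^n\cap I_j^2)$ and $J=\bigoplus_nJ^n$. The {\bf differentiating ideal} is $\J=J+\delta J$, and we write $B=N/\J$.
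\end{definition}

If $f\in I_j^2$ and $g$ has degree $m$, then $f\cup g\in I_j^2$ and $g\cup f\in I_{m+j}^2$ by \eqref{eq:rule1}. So $J$ is a two-sided ideal of $N$, and since $\delta$ is a derivation, $\J$ is a differential ideal. Thus $B$ is a differential graded algebra with $B^0=R$. Using $C^n=N^n\oplus D^n$, we extend the quotient map by zero on $D^n$. In this way \emph{every} cochain $f\in C^n$ has a {\bf class} $[f]\in B^n$.

\begin{proposition}[Presentation]\label{prop:presentation}
The kernel of the class map $C^n\to B^n$ is $D^n+\sum_{j=1}^nI_j^2$, and $\delta[f]=[d^0f]$ for all $f\in C^n$.
\end{proposition}

\begin{proof}
We have $\delta f\equiv d^0f$ modulo $D$, and $d^0D\subset D$ because $d^0d^j=d^{j+1}d^0$. So $\delta[f]=[d^0f]$ holds on $N$ and on $D$, hence everywhere. In particular,
\begin{equation}\label{eq:stable}
[f]=0\quad\Longrightarrow\quad[d^if]=0\ \text{ for all } i\geq0.
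\end{equation}
By definition the kernel is $D+J+\delta J=D+J+d^0J$. It is contained in $D+\sum_jI_j^2$, since $d^0I_j\subset I_{j+1}$.

It remains to show that $[f]=0$ for $f\in I_j^2\subset C^n$, and we use induction on $n$. For $1\leq k\leq n$, put $r_k=p_k$ if $k>j$ and $r_k=q_k$ if $k<j$, so that $r_k$ moves one vertex towards the edge $(j-1,j)$. These maps have three properties.
\begin{enumerate}[a)]
\item $1-r_k$ takes values in $I_k$, because $r_k$ is idempotent with kernel $I_k$.
\item $r_k$ preserves $I_i$ whenever $|i-j|\leq|k-j|$. Indeed, it kills $I_k$, and for any other such $i$ it fixes the vertices $i-1$ and $i$. In particular $r_k$ preserves $I_j^2$.
\item $[r_kh]=0$ for $h\in I_j^2$. Indeed, by \eqref{eq:rule1} the cochain $s^{k-1}h\in C^{n-1}$ lies in $I_j^2$ if $k>j$, and in $I_{j-1}^2$ if $k<j$. Its class vanishes by induction, and \eqref{eq:stable} applies.
\end{enumerate}
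Apply to $f$ all the operators $1-r_k$, $k\neq j$, in order of non-decreasing $|k-j|$. (For $n=1$ there are none.) By b) and c), each step stays in $I_j^2$ and does not change the class. By a) and b), the result is normalized. It therefore lies in $J$, and $[f]=0$.
\end{proof}

\begin{corollary}[Leibniz rules]\label{cor:leibniz}
For $f,g\in C^n$ and $1\leq j\leq n$,
$$[fg]=[(p_jf)\,g]+[f\,(p_jg)].$$
\end{corollary}

\begin{proof}
We have $(f-p_jf)(g-p_jg)\in I_j^2$ and $(p_jf)(p_jg)\in D^n$.
\end{proof}

Conversely, taking $g=1$, or $f,g\in I_j$, recovers all the relations of Proposition \ref{prop:presentation}. So $B^n$ is the quotient of $C^n$ by these $n$ Leibniz rules.

\subsection{Products and shuffles}

We now compare the pointwise product of cochains with the product of $B$. For a decomposition $\{1,\dots,n\}=\alpha\sqcup\beta$, let $\sgn(\alpha,\beta)$ be $-1$ raised to the number of {\bf inversions}, namely pairs $a\in\alpha$, $b\in\beta$ with $b<a$.

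\begin{lemma}\label{lem:shuffle}
If $\{1,\dots,n\}=\alpha\sqcup\beta$, $f\in C^{|\alpha|}$ and $g\in C^{|\beta|}$, then
$$[f_\alpha\, g_\beta]=\sgn(\alpha,\beta)\,[f]\,[g].$$
\end{lemma}

\begin{proof}
If $f$ or $g$ omits a positive vertex, then so does $f_\alpha g_\beta$, and both sides vanish. We may thus assume that $f$ and $g$ are normalized, and we use induction on the number of inversions. If there are none, then $\alpha=\{1,\dots,k\}$ and
$$f\cup g-f_\alpha g_\beta=\sum_{j=1}^kf_\alpha\cdot\big(g(j,k+1,\dots,n)-g(j-1,k+1,\dots,n)\big).$$
The $j$-th term lies in $I_j^2$ by \eqref{eq:rule1} and \eqref{eq:rule2}, so its class is zero.

Otherwise there is a $j\in\alpha$ with $j-1\in\beta$. Exchanging these two elements gives a decomposition $\alpha'\sqcup\beta'$ with one inversion fewer. By \eqref{eq:rule2},
$$(f_\alpha-f_{\alpha'})(g_\beta-g_{\beta'})\in I_j^2.$$
Here $f_\alpha g_{\beta'}$ omits the vertex $j-1\geq1$, and $f_{\alpha'}g_\beta$ omits $j$. Taking classes leaves $[f_\alpha g_\beta]=-[f_{\alpha'}g_{\beta'}]$.
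\end{proof}

Let $\m=\m_n\subset C^n$ be the kernel of the map $C^n\to C^0$ merging all the vertices, that is, the ideal of the totally degenerate simplices $M\subset G_n$. Every $v_*$ preserves these ideals, $I_j\subset\m_n$, and $\m_0=0$. Write $B^+=\bigoplus_{n\geq1}B^n$.

\begin{corollary}\label{cor:products}
The algebra $B$ is graded commutative, and $[\m^2]\subset B^+B^+$.
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:shuffle}, since $f_\alpha g_\beta=g_\beta f_\alpha$ and $\sgn(\alpha,\beta)\,\sgn(\beta,\alpha)=(-1)^{|\alpha||\beta|}$.

Let $f,g\in\m_n$, and expand $[fg]$ by the Leibniz rules for $j=n,n-1,\dots,1$, in this order. Step $j$ removes the vertex $j$ from one of the two factors, and the later steps, which only move smaller vertices downwards, do not bring it back. So $[fg]$ is a sum of terms $[v_*f\cdot w_*g]$ in which $v$ and $w$ have no positive value in common. Each term can be written $[f'_\alpha g'_\beta]=\pm[f'][g']$, with $\alpha\sqcup\beta=\{1,\dots,n\}$, $f'\in\m_{|\alpha|}$ and $g'\in\m_{|\beta|}$. As $\m_0=0$, it lies in $B^+B^+$.
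\end{proof}


\section{The differentiation theorem}

In this section we identify the indecomposables of $B$ and show that they generate freely, which is Theorem \ref{thm:main}. We then construct frames and discuss the earlier proofs.

\subsection{Symbols, lifts and coordinates}

This subsection contains all the geometry needed for the theorem. It rests on two textbook facts.

\begin{remark}[Serre--Swan and Taylor]\label{rmk:taylor}
Taking sections is an equivalence between vector bundles over $M$ and finitely generated projective $R$-modules, compatible with tensor operations \cite{Nestruev}. Moreover, let $M$ be a closed embedded submanifold of some manifold, with ideal $\m$ and normal bundle $\nu$. Then $\m^r$ consists of the functions whose derivatives of order less than $r$ vanish along $M$, and differentiation and multiplication give isomorphisms
$$\m/\m^2\cong\Gamma(\nu^*),\qquad {\rm Sym}^r_R(\m/\m^2)\cong\m^r/\m^{r+1}.$$
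This is Taylor's formula with integral remainder along the fibers of a tubular neighborhood, once $\nu$ is realized as a summand of a trivial bundle. Cutting off is harmless, for a function $f$ vanishing near $M$ equals $f\chi^r$ for some $\chi\in\m$.
\end{remark}

The vertex $0$ defines a retraction $e:G_n\to M$. So $M\subset G_n$ is closed and embedded, and its normal bundle is $\nu_n=\ker(Te)|_M$.

\begin{definition}
The {\bf tangent complex} of $G$ is $A=\bigoplus_{n\geq1}A_n$, where
$$A_n=\bigcap_{j=1}^n\ker(Td_j)|_M\subset\nu_n,\qquad\partial=Td_0:A_n\to A_{n-1},$$
and it is augmented by $A_0=TM$. The {\bf symbol} of $f\in C^n$ is $\sigma(f)=df|_{A_n}$. A {\bf lift} is a family of $R$-linear maps $\xi:\Gamma(A_n^*)\to N^n$, $n\geq1$, with $\sigma\xi=\id$.
\end{definition}

The conormal modules $W^n=\m_n/\m_n^2=\Gamma(\nu_n^*)$ form a cosimplicial abelian group with $W^0=0$. Its decomposition in Lemma \ref{lem:DK} is $R$-linear.

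\begin{lemma}\label{lem:lifts}
Let $n\geq1$.
\begin{enumerate}[a)]
\item $A_n$ is a vector bundle, and restriction is an isomorphism $N^n(W)\cong\Gamma(A_n^*)$.
\item The symbol $\sigma:N^n\to\Gamma(A_n^*)$ is onto with kernel $N^n\cap\m^2$, and lifts exist.
\item Let $V^n=\bigoplus_{\alpha}\Gamma(A^*_{|\alpha|})$, summed over the nonempty $\alpha\subset\{1,\dots,n\}$. For any lift $\xi$, sending $\ell$ in the summand $\alpha$ to $\xi(\ell)_\alpha$ induces isomorphisms
$$V^n\cong W^n,\qquad {\rm Sym}_R(V^n)/{\rm Sym}_R^{>n}(V^n)\cong C^n/\m^{n+1}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
Being a direct summand of $W^n$, the module $D^n(W)$ consists of the sections of a subbundle of $\nu_n^*$. Its fibers are spanned by the images of the transposes of $Td_j:\nu_n\to\nu_{n-1}$, $j\geq1$, so it is the annihilator of $A_n$. This gives a). The symbol is then the map $N^n=N^n(\m)\to N^n(W)$. It is onto by Lemma \ref{lem:DK}, and it splits because its target is projective. This gives b). In c), the first isomorphism is Lemma \ref{lem:DK} for $W$. The second map respects the finite filtrations by polynomial degree and by powers of $\m$, and it is bijective on their graded pieces by Remark \ref{rmk:taylor}.
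\end{proof}

\begin{example}[The lift of a frame]\label{ex:frame}
A {\bf frame} \cite{CdH} is a family of germs of diffeomorphisms $\phi_n:(\nu_n,M)\to(G_n,M)$ that commute with the projections to $M$, the positive faces and the degeneracies, and that induce the identity on $M$ and on normal bundles. For $\ell\in\Gamma(A_n^*)$, let $x_\ell\in N^n(W)$ be the fiberwise linear function on $\nu_n$ that extends $\ell$ and vanishes on degenerate vectors. Then $x_\ell\circ\phi_n^{-1}$ is $R$-linear in $\ell$ and has symbol $\ell$. It vanishes on the degenerate simplices within a neighborhood of $M$ that does not depend on $\ell$. If $\rho_n$ is supported in this neighborhood and equals $1$ near $M$, then $\xi(\ell)=\rho_n\cdot(x_\ell\circ\phi_n^{-1})$ is a lift.
\end{example}

\subsection{Higher Lie algebroids and the proof of the theorem}

We recall the terminology of \cite{CdH} and prove the main result.

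\begin{definition}
Let $E$ be a non-negatively graded commutative differential graded algebra with $E^0=R$, and let $Q(E)=E^+/E^+E^+$ be its {\bf indecomposables}. A {\bf splitting} is an isomorphism of graded $R$-algebras $S(Q(E))\to E$ inducing the identity on indecomposables, where $S$ denotes the graded symmetric algebra over $R$. If one exists, $E$ is {\bf semi-free}. A {\bf higher Lie algebroid} structure on $A$ is a semi-free $E$ with an identification $Q(E)=\Gamma(A^*)$.
\end{definition}

\begin{theorem}[Differentiation]\label{thm:main}
For every simplicial manifold $G$, the differential graded algebra $B=N/\J$ is commutative and semi-free. The symbol identifies $Q(B)$ with $\Gamma(A^*)$, and $\sigma(\delta f)=\sigma(f)\circ\partial$. Thus $B$ is a canonical higher Lie algebroid structure on the tangent complex. Every lift $\xi$ gives a splitting
$$\xi_\star:S(\Gamma A^*)\to B,\qquad\ell\mapsto[\xi(\ell)].$$
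The class of a cochain depends only on its germ along $M$, and every frame $\phi$ gives a splitting $\phi_\star(\ell)=[x_\ell\circ\phi_n^{-1}]$.
\end{theorem}

\begin{proof}
Fix a lift $\xi$ and write $S=S(\Gamma A^*)$. By Corollary \ref{cor:products} the algebra $B$ is graded commutative, so $\xi_\star$ is a well-defined map of graded $R$-algebras. It is the identity in degree $0$. Let $n\geq1$.

\smallskip

\emph{Generators.} The symbol kills $D^n$ and $\m^2$. Hence it descends to $B^n$, by Proposition \ref{prop:presentation}, and it kills $B^+B^+$, whose elements have representatives in $\m^2$. Conversely, a normalized cochain with zero symbol lies in $\m^2$ by Lemma \ref{lem:lifts}, so its class lies in $B^+B^+$ by Corollary \ref{cor:products}. Therefore $\sigma:Q(B)\to\Gamma(A^*)$ is an isomorphism. Since $\sigma\xi=\id$, the map $\xi_\star$ induces the identity on indecomposables, and it is onto by induction on the degree. Also, in every degree, $\sigma(\delta f)=\sigma(d^0f)=\sigma(f)\circ\partial$.

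\smallskip

\emph{Freeness.} We construct a left inverse of $\xi_\star$ in degree $n$. Let $\Lambda$ be the real exterior algebra on $\theta_1,\dots,\theta_n$. Put $\theta_0=0$, and $\theta_\alpha=\theta_{a_1}\cdots\theta_{a_m}$ for $\alpha=\{a_1<\dots<a_m\}$. Give $S\otimes_\R\Lambda$ the factorwise product, with no signs. The elements $\ell\otimes\theta_\alpha$, with $\alpha\neq\emptyset$ and $\ell\in\Gamma(A^*_{|\alpha|})$, commute with each other, because the signs from the two factors cancel. Any product of more than $n$ of them is zero. By Lemma \ref{lem:lifts} c), there is a unique $R$-algebra map
$$\Theta:C^n\to S\otimes\Lambda,\qquad\Theta(\xi(\ell)_\alpha)=\ell\otimes\theta_\alpha,\qquad\Theta(\m^{n+1})=0.$$
For $1\leq j\leq n$, let $\pi_j$ be the endomorphism of $S\otimes\Lambda$ that replaces $\theta_j$ by $\theta_{j-1}$. We claim that
\begin{equation}\label{eq:intertwine}
\Theta\, p_j=\pi_j\,\Theta.
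\end{equation}
Both sides are $R$-algebra maps that kill $\m^{n+1}$, so it suffices to compare them on $\xi(\ell)_\alpha$. If $j\notin\alpha$, both give $\ell\otimes\theta_\alpha$. If $j\in\alpha$ and $j-1\in\{0\}\cup\alpha$, both give zero, the left side because $\xi(\ell)$ is normalized. In the remaining case both replace $j$ by $j-1$ in $\alpha$.

Let $\tau(f)\in S$ be the coefficient of $\theta_1\cdots\theta_n$ in $\Theta(f)$. By \eqref{eq:intertwine}, $\Theta(p_jf)$ does not involve $\theta_j$, so $\tau$ kills $D^n$. Again by \eqref{eq:intertwine}, $\Theta(I_j)$ lies in $\ker\pi_j=S\otimes(\theta_j-\theta_{j-1})\Lambda$. This ideal has square zero, so $\tau$ kills $I_j^2$. By Proposition \ref{prop:presentation}, $\tau$ descends to $B^n$.

Now let $\ell_1,\dots,\ell_r\in\Gamma(A^*)$ be homogeneous of total degree $n$, and cut $\{1,\dots,n\}$ into consecutive intervals $\alpha_1,\dots,\alpha_r$ with $|\alpha_i|=\deg\ell_i$. Repeated use of Lemma \ref{lem:shuffle} gives
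$$\xi_\star(\ell_1\cdots\ell_r)=[\,\xi(\ell_1)_{\alpha_1}\cdots\xi(\ell_r)_{\alpha_r}\,],$$
and $\Theta$ sends the cochain on the right to $\ell_1\cdots\ell_r\otimes\theta_1\cdots\theta_n$. Hence $\tau\xi_\star=\id$ on $S^n$. So $\xi_\star$ is a splitting, with inverse $\tau$.

\smallskip

Finally, $[f]=\xi_\star\tau(f)$ depends only on $f$ modulo $\m^{n+1}$, and so only on its germ along $M$. The statement about frames now follows from Example \ref{ex:frame}.
\end{proof}

The proof gives formulas. In the splitting $\xi_\star$, the van Est map $N\to B$ is $\tau$, and the differential sends a generator $\ell$ to $\tau(\xi(\ell)\circ d_0)$.

\begin{example}
Let $G$ be the nerve of a Lie group, let $u^a$ be a basis of the dual of its Lie algebra, and take $\xi(u^a)=u^a\circ\log$ near the identity. Describe a $2$-simplex by its edges $\exp X$ and $\exp Y$ from the vertex $0$, with $d_0=\exp(-X)\exp(Y)$. Modulo $\m^3$ we have $\log d_0=Y-X-\frac12[X,Y]$. Since $\Theta(X^a)=u^a\otimes\theta_1$ and $\Theta(Y^b)=u^b\otimes\theta_2$, we recover the Maurer--Cartan equation $\delta u^k=-\frac12\sum c^k_{ab}u^au^b$, where $c^k_{ab}$ are the structure constants.
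\end{example}

\subsection{Frames from lifts}

The existence of frames was not used above. We deduce it here from Lemma \ref{lem:lifts}.

\begin{corollary}\label{cor:frames}
Frames exist on any simplicial manifold.
\end{corollary}

\begin{proof}
By $R$-linearity, a lift defines smooth maps $\eta_k:G_k\to A_k$ over $M$ through $\ell\circ\eta_k=\xi(\ell)$. They vanish on degenerate simplices. Define
$$\psi_n:G_n\to\bigoplus_{\emptyset\neq\alpha\subset\{1,\dots,n\}}A_{|\alpha|}$$
by letting the $\alpha$-component be $\eta_{|\alpha|}$ evaluated on the face with vertices $\{0\}\cup\alpha$. This is a map over $M$ that sends $M$ to the zero section. Its normal derivative $\psi_n'$ is dual to the isomorphism $V^n\cong W^n$. By the inverse function theorem along a submanifold, the germ of $\psi_n$ along $M$ is invertible.

Let $v:\{0,\dots,m\}\to\{0,\dots,n\}$ be non-decreasing with $v_0=0$. The $\alpha$-component of $\psi_mv^*$ is the $v(\alpha)$-component of $\psi_n$ if $v$ is injective on $\{0\}\cup\alpha$, and is zero otherwise. Thus $\psi_mv^*=\lambda\psi_n$ for a linear bundle map $\lambda$, and differentiating gives $\psi'_m\,Tv^*=\lambda\psi'_n$. So the germs $\phi_n=\psi_n^{-1}\psi_n'$ satisfy $v^*\phi_n=\phi_m\,Tv^*$, and they form a frame.
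\end{proof}

\subsection{Relation with earlier proofs}\label{subsec:relation}

We close by recording where the ingredients come from and which steps they replace.

\begin{remark}[Cabrera and del Hoyo]
The ideal $\J$, the notion of frame, and the statements of Theorem \ref{thm:main} (for frames) and Corollary \ref{cor:frames} are from \cite{CdH}. So is the idea of obtaining graded commutativity from adjacent transpositions, and maps like our $\eta_k$ occur in their inductive construction of frames. Proposition \ref{prop:presentation} lets us work with two arbitrary factors. This removes the need for their localization lemma, for the monomial generators of $N$, $J$ and $\delta J$, and for the expansion of $d_0$ in normal coordinates. The identity $\tau\xi_\star=\id$ replaces their analysis of the relations among labeled partitions.
\end{remark}

\begin{remark}[Pridham and Rogers]
The identity of Lemma \ref{lem:shuffle} is one of the relations by which Pridham defines his left adjoint $D^*$ \cite[\S1.3]{Pri19}. The principle that the underlying graded algebra does not depend on $d_0$ is also his. He obtains freeness for hypergroupoids by obstruction theory \cite[\S2.1]{Pri19}. Rogers obtains it over a point from a formal linearization, his PBW basis \cite{Rogers}, of which Lemma \ref{lem:lifts} c) is a counterpart. To reach Theorem \ref{thm:main} along these lines one must also set up the adjunction and its version without $d_0$, and prove that the relations of $D^*$ generate $\J$, as discussed in \cite[\S5.2]{CdH}. The proof above works with $\J$ directly.
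\end{remark}

\begin{remark}[\v Severa and combinatorial forms]
Attaching an odd variable to each vertex is \v Severa's idea \cite{Severa}. Our $\Theta$ is modeled on a map from the pair groupoid of $\R^{0|1}$ to $G$, restricted to $\theta_0=0$. Exterior algebras describe denormalization in the same way in \cite{CC,Rogers}, and \cite{Dorsch} derives an explicit van Est formula from a frame. We only need \eqref{eq:intertwine}, in one degree at a time, so no representability statement has to be proved. Lastly, for the pair groupoid of a manifold $B$ is the de Rham algebra, and the computations of Section 2 are then close to those in the theory of combinatorial differential forms \cite{BM,Kock}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} L. Breen, W. Messing, \emph{Combinatorial differential forms}, Adv. Math. 164 (2001), 203--282.

\bibitem{CdH} A. Cabrera, M. del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.

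\bibitem{CC} J. L. Castiglioni, G. Corti\~nas, \emph{Cosimplicial versus DG-rings: a version of the Dold--Kan correspondence}, J. Pure Appl. Algebra 191 (2004), 119--142.

\bibitem{Dorsch} F. Dorsch, \emph{Differentiation and van Est theory of simplicial manifolds}, PhD thesis, G\"ottingen, 2026, arXiv:2612.29635.

\bibitem{Kock} A. Kock, \emph{First neighbourhood of the diagonal, and geometric distributions}, arXiv:math/0206065.

\bibitem{LRWZ} D. Li, L. Ryvkin, A. Wessel, C. Zhu, \emph{Differentiating $L_\infty$ groupoids}, arXiv:2309.00901.

\bibitem{Nestruev} J. Nestruev, \emph{Smooth manifolds and observables}, Graduate Texts in Mathematics 220, Springer, 2003.

\bibitem{Pri17} J. P. Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017), 178--210.

\bibitem{Pri18} J. P. Pridham, \emph{An outline of shifted Poisson structures and deformation quantisation in derived differential geometry}, arXiv:1804.07622.

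\bibitem{Pri19} J. P. Pridham, \emph{A note on \'etale atlases for Artin stacks and Lie groupoids, Poisson structures and quantisation}, arXiv:1905.09255.

\bibitem{Rogers} C. L. Rogers, \emph{Higher differentiation via higher formal groupoids}, arXiv:2512.12979.

\bibitem{Severa} P. \v Severa, \emph{$L_\infty$ algebras as 1-jets of simplicial manifolds (and a bit beyond)}, arXiv:math/0612349.

\end{thebibliography}

\end{document}
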